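\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\Col}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\ff}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\title{Sharp criteria for geodesic necks of almost harmonic maps}
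\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a neck of conformal length $T$ whose image has length $L$ is asymptotically geodesic if the $L^1$-norm of the tension, or the square of its $H^{-1}$-norm, is $o((1+L)/T)$. A weighted form of this criterion gives the optimal rate on degenerating surfaces in every $L^p$, $1\le p\le\infty$. For necks with small oscillation on circles the $H^{-1}$ condition is also necessary for strong convergence. Finally, we disprove a conjecture of Ding, Li and Liu by showing that Teichm\"uller harmonic map flow can produce necks that are nowhere geodesic.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\subset\R^n$ be a closed submanifold of dimension $\nu\ge1$ and let $P(y)$ be the orthogonal projection onto $T_yN$. The tension $\tau_g(u)=P(u)\Delta_gu$ of a smooth map $u$ from a surface $(M,g)$ to $N$ is the negative gradient of the energy $E(u)=\frac12\int\abs{du}^2_g\,dv_g$, and $u$ is harmonic if its tension vanishes.

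On a fixed closed surface, maps with bounded energy whose tension tends to zero in $L^2$ subconverge to a harmonic map and finitely many harmonic spheres. The regions between these carry neither energy nor oscillation in the limit \cite{Struwe,DT,QT,LW}. The same is true with $L^p$, $p>1$, in place of $L^2$ \cite[Theorem 1.1]{WWZ}, but not for general Palais--Smale sequences \cite{Parker}.

A degenerating surface contains long cylinders, and these can be mapped to curves of positive length. In the hyperbolic case the cylinders are the collars
$$(\Col(\ell),g)=\big([-X,X]\times S^1,\rho^2(ds^2+d\theta^2)\big)$$
around closed geodesics of length $\ell\to0$, where $X=\frac{2\pi}\ell(\frac\pi2-\arctan\sinh\frac\ell2)$ and $\rho(s)=\frac{\ell}{2\pi}\cos(\frac{\ell s}{2\pi})^{-1}$. We only need that
\begin{equation}\label{eq:rho}
X\asymp\ell^{-1},\qquad \rho(s)\asymp(1+X-\abs s)^{-1}.
\end{equation}
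For harmonic maps the curves that connect the bubbles converge to geodesics \cite{CT,CLW}, and the limit is called a geodesic bubble tree. Huxol, Rupflin and Topping \cite{HRT} showed that almost harmonic maps still send the cylinders between bubbles close to curves, but that any $C^2$ curve can occur if $\norm{\tau_g(u)}_{L^2}=O(\ell^{1/2})$. Rupflin proved the matching positive result.

\begin{thm}[Rupflin {\cite[Theorems 1.3 and 1.4]{R}}]\label{thm:R}
Maps $u_i:\Col(\ell_i)\to N$, $\ell_i\to0$, with bounded energy and $\norm{\tau_{g_i}(u_i)}_{L^2}=o(\ell_i^{1/2})$ subconverge to a geodesic bubble tree. After removing end pieces that carry neither energy nor oscillation in the limit, the arclength parametrisations of the connecting curves have tension tending to zero in $L^q$, $1\le q\le2$. On flat tori of unit area with systole $\ell_i\to0$ the same holds if $\norm{\tau_{g_i}(u_i)}_{L^2}=o(\ell_i^2)$.
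\end{thm}

More recently, Li, Liu and Zhu \cite{LLZ} have studied tori and cylinders with free boundary, combining a rate for $\norm{\tau}_{L^2}$ with one for $\norm{\tau\cdot u_s}_{L^1}$. Zhang \cite{Zhang} obtains geodesic necks and a length formula for a modified heat flow from a weighted $L^2$ bound on the tension. Li and Qi \cite{LQ} analyse necks by means of three-circle inequalities.

Here we determine which norm of the tension measures the failure of a neck to be geodesic, and how the admissible rate depends on the length of the neck. The answer is conformally invariant, so we state it on flat cylinders and write $\tau$ for the tension with respect to $ds^2+d\theta^2$.

Let $\de=\de(N)>0$ be the small constant fixed in Section \ref{sect:est}. A \emph{neck} is a smooth map $u:[0,T]\times S^1\to N$, with $T\ge4$ an integer, such that
\begin{equation}\label{def:neck}
\norm{\na u}_{L^2([k-1,k]\times S^1)}\le\de\qquad\text{for }k=1,\dots,T.
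\end{equation}
For maps of bounded energy, \eqref{def:neck} fails on only boundedly many unit cylinders. Along a subsequence, a degenerating collar or torus therefore splits into finitely many necks with $T_i\to\infty$ and finitely many cylinders of bounded length.

Let $\bar u(s)$ be the mean of $u$ over $\{s\}\times S^1$. The \emph{connecting curve} $\hat u=\pi_N(\bar u)$ is its nearest point projection to $N$. We set
$$L=\int_0^T\abs{\hat u'},\qquad R=\frac T{1+L},\qquad d(s)=\min(s,T-s),\qquad w=\min(1+d,R),$$
and $J(\La)=[\La,T-\La]$. If the energy is bounded then $L\le CT^{1/2}$, so $R\ge cT^{1/2}$. For a tangent field $h$ along $u$ we define
$$\norm h_{H^{-1}(\Omega)}=\sup\Big\{\int_\Omega h\cdot V:\ V\in H^1_0(\Omega,u^*TN),\ \norm{DV}_{L^2}\le1\Big\},$$
where $DV=P(u)\na V$ is the covariant derivative. Both $\norm{\tau(u)}_{H^{-1}}$ and $\norm{\tau(u)}_{L^1}$ are conformally invariant. Our main result is the following.

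\begin{thm}\label{thm:main}
Let $u_i$ be necks with bounded energy and $T_i\to\infty$. Suppose that $\tau(u_i)=f_i+h_i$ for smooth tangent fields with
\begin{equation}\label{ass:main}
\int w_i\abs{f_i}\,ds\,d\theta+R_i\norm{h_i}^2_{H^{-1}}\to0 .
\end{equation}
Then there are speeds $\la_i\ge0$ with $L_i=(1+o(1))\la_iT_i+O(1)$ such that the following holds for all integers $\La_i\to\infty$ with $\La_i=o(R_i)$, where $J_i:=J_i(\La_i)$.
\begin{enumerate}
\item The length of $\hat u_i|_{J_i}$ is $(1+o(1))\la_iT_i+o(1)$, and
$$\lim_{\La\to\infty}\limsup_{i\to\infty}\int_{J_i(\La)\setminus J_i}\abs{\hat u_i'}=0.$$
\item If $K_i\subset J_i$ are intervals for which $\la_i\abs{K_i}$ is bounded, then there are geodesics $\gamma_i:K_i\to N$ of speed $\la_i$ with
$$\sup_{K_i}\abs{\hat u_i-\gamma_i}+\int_{K_i}\abs{\hat u_i'-\gamma_i'}+\int_{K_i\times S^1}\abs{\na(u_i-\gamma_i)}\to0 .$$
\item Suppose in addition that
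\begin{equation}\label{ass:osc}
\lim_{\La\to\infty}\limsup_{i\to\infty}\sup_{J_i(\La)\times S^1}\abs{u_i-\bar u_i}=0.
\end{equation}
Then $u_i-\gamma_i\to0$ uniformly in (2), and $E(u_i,J_i\times S^1)=\pi\la_i^2T_i+o(1)$. The energy and oscillation of $u_i$ on each component of $(J_i(\La)\setminus J_i)\times S^1$ tend to zero as $i\to\infty$ and then $\La\to\infty$.
\end{enumerate}
\end{thm}

Pass to a subsequence for which $\la_iT_i$ converges in $[0,\infty]$ and the end values $\lim_\La\lim_i\hat u_i(\La)$ and $\lim_\La\lim_i\hat u_i(T_i-\La)$ exist. If $\la_iT_i\to0$, these values coincide. If the limit is finite and positive, the neck converges to a geodesic of that length joining them. If it is infinite, the neck subconverges at its ends to geodesic rays issuing from the end values, and it is locally close to a geodesic everywhere in between.

\begin{rmk}
No rate of decay in $L^1$ or $H^{-1}$ implies \eqref{ass:osc}. Indeed, let $\gamma$ be a unit speed geodesic and let $\zeta$ be a smooth logarithmic cut-off function of height one on a small disc. Then $u=\gamma(\zeta)$ has $\norm{\tau(u)}_{L^1}=\norm{\Delta\zeta}_{L^1}$ and $\norm{\tau(u)}_{H^{-1}}\le\norm{\na\zeta}_{L^2}$, and both can be made arbitrarily small.
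\end{rmk}

The $H^{-1}$ condition has a converse. We measure the distance of a neck from being a geodesic by
$$\DD(u,J)^2=\min_W\int_{J\times S^1}\abs{u_s-W}^2+\abs{u_\theta}^2,$$
where $W$ ranges over the parallel vector fields along $\hat u$. This vanishes exactly if $u$ is independent of $\theta$ and is a geodesic on $J$.

\begin{thm}\label{thm:equiv}
Let $u$ be a neck with $E(u)\le E_0$, $\abs{u-\bar u}\le\de$ and $\eps:=\norm{\tau(u)}_{H^{-1}}\le1$. For all integers $1\le\La\le T/4$ we have, with $C=C(N,E_0)$,
\begin{equation}\label{est:equiv}
C^{-1}\norm{\tau(u)}_{H^{-1}(J(\La)\times S^1)}\le\DD(u,J(\La))\le C\eps+CT^{\frac12}\big(\eps^3+e^{-\La/4}\big).
\end{equation}
Consequently, for necks with bounded energy and $T_i\to\infty$ that satisfy \eqref{ass:osc}, the following are equivalent:
\begin{enumerate}
\item[(a)] $R_i\,\DD(u_i,J_i(\La_i))^2\to0$ for some $\La_i=o(R_i)$;
\item[(b)] $R_i\norm{\tau(u_i)}^2_{H^{-1}(J_i(\La_i)\times S^1)}\to0$ for some $\La_i=o(R_i)$.
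\end{enumerate}
\end{thm}

For bounded $L_i$, condition (a) expresses strong $H^1$ convergence to a geodesic at the energy scale $1/T_i$ of the neck, see Remark \ref{rmk:strong}.

On collars we obtain the optimal rate for every exponent and every length. In statements that involve $L^p$ we allow $\de$ to depend on $p$.

\begin{thm}\label{thm:collar}
Let $u_i:\Col(\ell_i)\to N$, $\ell_i\to0$, have bounded energy, and consider necks of these maps with $T_i\to\infty$ and lengths $L_i$. Each of the conditions
\begin{align}
\norm{\tau_{g_i}(u_i)}_{H^{-1}}^2&=o\big(\ell_i(1+L_i)\big),\label{ass:H}\\
\norm{\tau_{g_i}(u_i)}_{L^p}^p&=o\big(\ell_i(1+L_i)\big)\quad\text{for some }1\le p<\infty,\label{ass:p}\\
\norm{\tau_{g_i}(u_i)}_{L^\infty}&=o\big(\abs{\log\ell_i}^{-1}\big)\label{ass:inf}
\end{align}
implies \eqref{ass:main}. For $1<p\le\infty$ the $L^p$ condition also implies \eqref{ass:osc}. If $1<p<\infty$ and $\liminf\la_iT_i>0$, then $\La_i$ can be chosen so that the arclength parametrisation of $\hat u_i|_{J_i}$ has tension tending to zero in $L^q$ for all $1\le q\le p$.

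All these rates are sharp. For every $N$, all $\ell_i\to0$ and all $1\le A_i\le\ell_i^{-1/2}$, each condition holds with $O$ in place of $o$ for some necks with bounded energy and $L_i\asymp A_i$ that do not converge to geodesics.
\end{thm}

Together with \cite{WWZ}, this gives convergence to a geodesic bubble tree whenever $\norm{\tau_{g_i}(u_i)}_{L^p}=o(\ell_i^{1/p})$ for some $1<p<\infty$. The hyperbolic case of Theorem \ref{thm:R} is the case $p=2$ with the factor $1+L_i$ omitted. That factor shows, for instance, that at the rate $O(\ell_i^{1/2})$ of the examples in \cite{HRT} all necks of infinite length are still geodesics. By Hardy's inequality and \eqref{eq:rho},
\begin{equation}\label{est:Hardy}
\norm{\tau_g(u)}_{H^{-1}}\le C\norm{\tau_g(u)}_{L^2},
\end{equation}
so \eqref{ass:H} is weaker than the hypothesis of Theorem \ref{thm:R} also for bounded $L_i$. On tori the $L^2$-norm can simply be replaced by the $L^1$-norm.

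\begin{thm}\label{thm:torus}
For necks of maps with bounded energy from flat unit area tori with systole $\ell_i\to0$, condition \eqref{ass:main} holds if $\norm{\tau_{g_i}(u_i)}_{L^1}$ or $\norm{\tau_{g_i}(u_i)}^2_{H^{-1}}$ is $o(\ell_i^2(1+L_i))$. If the tension is also bounded in $L^p$ for some $p>1$, then \eqref{ass:osc} holds. On the other hand, even $\norm{\tau_{g_i}(u_i)}_{L^\infty}=O(\ell_i^2(1+L_i))$ does not force necks to converge to geodesics.
\end{thm}

One might hope that no such condition is needed along Teichm\"uller harmonic map flow \cite{DLL,RT}. This question is raised in \cite{HRT}. For tori, Ding, Li and Liu proved that a degenerating solution without bubbles subconverges to a point or a closed geodesic. They conjectured \cite[Remark 4.2]{DLL} that in general the limit away from the bubbles is a point or a closed cycle of geodesic segments, see also \cite{LLZ}. This turns out to be false.

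\begin{thm}\label{thm:flow}
There are a closed manifold $N$ and a smooth global solution of Teichm\"uller harmonic map flow from the torus to $N$ whose systole tends to zero, with the following property. Every sequence $t_i\to\infty$ has a subsequence along which the maps converge to two harmonic spheres joined by two curves of finite positive length, and no subarc of these curves is a geodesic.
\end{thm}

The target in this example is not real analytic. We make no claim about the flow for analytic targets or in higher genus.

The proof of Theorem \ref{thm:R} rests on a pointwise lower bound for $\abs{\hat u'}$ and on $H^2$ estimates, and neither is available under \eqref{ass:main}. Instead we split $\hat u'$ into a field $W$ whose covariant derivative is small in $L^1$ and a remainder that is small in $L^2$. The important point is that the $H^{-1}$ part of the tension enters the derivative of $W$ only quadratically.

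To construct $W$ we use H\'elein's moving frames \cite{Helein}, which turn the equation into a $\bar\partial$-system with coefficients in $L^{2,1}$, as in \cite{WWZ}. The local frames are obtained by the minimisation of Schikorra \cite{Sch} and an observation of Appolloni and Sharp \cite{AS}. What we add is a bound for the connection form in terms of $\na(u-\bar u)$, which can be summed along the neck.

These estimates occupy Section \ref{sect:est}. Theorems \ref{thm:main} and \ref{thm:equiv} are proved in Section \ref{sect:proof}, Theorems \ref{thm:collar} and \ref{thm:torus} in Section \ref{sect:surfaces}, and Theorem \ref{thm:flow} in Section \ref{sect:flow}.

\section{Estimates on cylinders with small local energy}\label{sect:est}

In this section $u$ is a neck. Constants $C$ depend only on $N$, and $\de$ is chosen so small that finitely many terms with a factor $C\de$ can be absorbed. We extend $P$ and $\pi_N$ to smooth compactly supported maps on $\R^n$. For any function $v$ we write $\bar v(s)$ for its mean over $\{s\}\times S^1$, and $v^\circ=v-\bar v$.

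We use some standard facts on cylinders $Y=I\times S^1$ with $\abs I\in\{1,2\}$. The Lorentz spaces $L^{2,1}$ and $L^{2,\infty}$ are normable and pair into $L^1$. The map $v\mapsto\bar v$ is bounded on both, and $\osc_Yv\le C\norm{\na v}_{L^{2,1}}$. The trace theorem for $W^{1,r}$, $r<2$, gives
\begin{equation}\label{est:trace}
\sup_{s\in I}\norm{v^\circ(s,\cdot)}_{L^q(S^1)}\le C_q\norm{\na v^\circ}_{L^{2,\infty}(Y)},\qquad q<\infty.
\end{equation}
In particular $\hat u$ is well defined. We also need two forms of Wente's inequality, due to Coifman--Lions--Meyer--Semmes and to Bethuel, see \cite[Section 3.4]{Helein}. If $a,b\in H^1(Y)$, the solution of $\Delta\xi=a_sb_\theta-a_\theta b_s$ with zero boundary values satisfies
\begin{equation}\label{est:Wente}
\norm{\na\xi}_{L^{2,1}}\le C\norm{\na a}_{L^2}\norm{\na b}_{L^2},\qquad
\norm{\na\xi}_{L^2}\le C\norm{\na a}_{L^{2,\infty}}\norm{\na b}_{L^2}.
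\end{equation}

Let $I_k=[k-1,k]$ and $Z_k=I_k\times S^1$. For a non-negative sequence $(v_k)_{k=1}^T$ put
$$v_k^*=\sum_{\abs{j-k}\le1}v_j,\qquad (S_\beta v)_k=\sum_je^{-\beta\abs{k-j}}v_j,\qquad S=S_{1/2}.$$
Products and inequalities of sequences are understood termwise. We set
$$x_k=\norm{\na u^\circ}_{L^{2,\infty}(Z_k)},\qquad \eta_k=\sum_{\abs{j-k}\le1}\norm{\na u}_{L^2(Z_j)},$$
so that $x^*\le C\eta\le C\de$.

A \emph{frame} is an $H^1$ map $e$ into the $n\times\nu$ matrices whose columns form an orthonormal basis of $T_uN$. Its connection form is $\om=e^Tde=\om_1ds+\om_2d\theta$.

\begin{lemma}\label{lemma:frame}
There is a frame on $[0,T]\times S^1$ with $\bar\om_1=0$ such that, for all $k$,
$$\norm\om_{L^{2,1}(Z_k)}\le C\de,\qquad\norm\om_{L^2(Z_k)}\le C\eta_kx_k^*,\qquad\norm{\na e^\circ}_{L^{2,\infty}(Z_k)}\le Cx_k^*.$$
\end{lemma}

\begin{proof}
Every frame satisfies $de=e\om+dP(u)(du)e$. Hence
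$$\abs{e_\theta}+\abs{e_s-dP(\bar u)(\bar u')\bar e}\le C\abs\om+C\abs{\na u^\circ}+C\abs{\bar u'}(\abs{u^\circ}+\abs{e^\circ}).$$
The term subtracted from $e_s$ does not depend on $\theta$. On $Y=Z_k$ or $Y=Z_k\cup Z_{k+1}$, the last term has $L^2$-norm at most $C\de(\norm{\na u^\circ}_{L^{2,\infty}}+\norm{\na e^\circ}_{L^{2,\infty}})$ by \eqref{est:trace}. Therefore
\begin{equation}\label{est:e}
\norm{\na e^\circ}_{L^{2,\infty}(Y)}\le C\norm\om_{L^2(Y)}+C\norm{\na u^\circ}_{L^{2,\infty}(Y)}.
\end{equation}
So the third estimate of the lemma will follow from the second.

\emph{Local frames.} Let $Y=Z_k\cup Z_{k+1}$, $P=P(u)$ and $\Omega=P\,dP-dP\,P$. Choose $Q\in H^1(Y,SO(n))$ that minimises the $L^2$-norm of $\Omega^Q=Q^TdQ+Q^T\Omega Q$. By the Euler--Lagrange equation, $\Omega^Q$ is orthogonal to all exact forms. Hence
$$\Omega^Q=*d\xi+c\,d\theta$$
with $\xi\in H_0^1(Y)$, $c$ constant and $\norm{\na\xi}_{L^2}+\abs c\le C\norm{\na u}_{L^2(Y)}$.

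Since $dP=[P,\Omega]$, the projection $\Pi=Q^TPQ$ satisfies $d\Pi=[\Pi,\Omega^Q]$. Thus
$$\norm{\na\Pi}_{L^2}^2=\int\langle d\Pi,[\Pi,*d\xi]\rangle+\int\langle\Pi_\theta,[\Pi^\circ,c]\rangle\le C\de\norm{\na\Pi}^2_{L^2}.$$
Here the first integral is a sum of terms $\pm\int a\,d\xi\wedge db$, where $a,b$ are entries of $\Pi$. These are bounded by integrating by parts and using \eqref{est:Wente}. It follows that $\Pi$ is constant.

After multiplying $Q$ by a constant matrix, its first $\nu$ columns form a frame $e$. As $P\Omega P=0$, its connection form is the upper left block of $\Omega^Q$, which we again write as $*d\xi+c\,d\theta$. We have $\norm{\na e}_{L^2}\le C\norm{\na u}_{L^2(Y)}$ and
$$\Delta\xi\,ds\wedge d\theta=d(e^\circ)^T\wedge de+d\bar e^T\wedge de^\circ,\qquad c=\frac1{\abs Y}\int_Y(e^\circ)^Te_\theta .$$
So \eqref{est:Wente} yields $\norm\om_{L^{2,1}}\le C\de$ and $\norm\om_{L^2}\le C\norm{\na u}_{L^2}\norm{\na e^\circ}_{L^{2,\infty}}$. Inserting \eqref{est:e} and absorbing, we get
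$$\norm\om_{L^2(Y)}\le C\norm{\na u}_{L^2(Y)}\norm{\na u^\circ}_{L^{2,\infty}(Y)}.$$
Call this frame $e^k$ and its connection form $\om^k$.

\emph{Gluing.} On $Z_k$, $1<k<T$, we have $e^k=e^{k-1}U$, where $U$ takes values in $O(\nu)$ and $\abs{\na U}\le\abs{\om^{k-1}}+\abs{\om^k}$. Hence $\osc U\le C\de$. Multiplying $e^2,e^3,\dots$ in turn by constant orthogonal matrices, we arrange that the orthogonal matrix nearest to the mean of $U$ is the identity. Then $\abs{U-1}\le C\de$ and $\norm{U-1}_{L^2}\le C\norm{\na U}_{L^2}$.

Define $e=e^{k-1}\exp((s-k+1)\log U)$ on $Z_k$, with $e=e^1$ on $Z_1$ and $e=e^{T-1}$ on $Z_T$. This is a frame on the whole cylinder. It satisfies $\abs\om\le C(\abs{\om^{k-1}}+\abs{\om^k}+\abs{U-1})$ on $Z_k$, which gives the first two estimates.

Finally, replace $e$ by $eO(s)$, where $O'=-\bar\om_1O$ and $O(0)=1$. The new connection form is $O^T(\om-\bar\om_1ds)O$, and it has all the required properties.
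\end{proof}

For a smooth tangent field $h$, solve $D_sD_sV+D_\theta D_\theta V=h$ with zero boundary values. Then $G=DV$ satisfies $\norm G_{L^2}=\norm h_{H^{-1}}$. For the rest of this section we therefore assume that
\begin{equation}\label{eq:split}
\tau(u)=f+D_sG_1+D_\theta G_2,\qquad\norm G_{L^2}\le1,
\end{equation}
with smooth tangent fields $f,G_1,G_2$. We define the sequences
$$\ff_k=\norm f_{L^1(Z_k)},\qquad\sg_k=\norm G_{L^2(Z_k)}+\mathbf 1_{\{1,T\}}(k),$$
$$z=S(\ff+\sg),\qquad y=S(\ff+\eta z^2).$$

\begin{lemma}\label{lemma:key}
There is an absolutely continuous tangent field $W$ along $\hat u$ such that, for all $k$,
$$x_k+\norm{\bar u'-W}_{L^2(I_k)}+\norm{\hat u'-W}_{L^2(I_k)}\le Cz_k,\qquad\norm{D_sW}_{L^1(I_k)}\le Cy_k.$$
\end{lemma}

\begin{proof}
Take the frame of Lemma \ref{lemma:frame}. Put $\psi=(\psi_1,\psi_2)=(e^Tu_s,e^Tu_\theta)$, $H=e^TG$, $\Psi=\psi_1-\ii\psi_2$ and $\alpha=\om_1+\ii\om_2$. Since $D_su_\theta=D_\theta u_s$, equation \eqref{eq:split} becomes
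\begin{equation}\label{eq:dbar}
(\partial_s+\ii\partial_\theta)\Psi+\alpha\Psi=e^Tf+\Div H+\om\cdot H.
\end{equation}

\emph{The oscillating part.} Let $\KK$ be convolution on $\R\times S^1$ with
$$\frac1{2\pi}\Big(\frac1{e^{s+\ii\theta}-1}+\mathbf 1_{\{s<0\}}\Big).$$
This operator annihilates functions of $s$. On the angular Fourier mode $l\ne0$ it inverts $\partial_s-l$, with a kernel bounded by $e^{-\abs{ls}}$. In particular $v^\circ=\KK(\partial_s+\ii\partial_\theta)v$ for compactly supported $v$. If $v$ is supported in $Z_j$, then
\begin{align*}
\norm{\KK v}_{L^{2,\infty}(Z_k)}&\le Ce^{-\abs{k-j}}\norm v_{L^1},\\
\norm{\KK v}_{L^2(Z_k)}&\le Ce^{-\abs{k-j}}\norm v_{L^1_sL^2_\theta},\\
\norm{\KK\na v}_{L^2(Z_k)}&\le Ce^{-\abs{k-j}}\norm v_{L^2}.
\end{align*}
For $\abs{k-j}\ge2$ these bounds follow from the decay of the kernel and its derivatives. For $\abs{k-j}\le1$ the first holds because the kernel lies in $L^{2,\infty}$, and the other two follow from Plancherel's theorem.

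With $\chi=\min(d,1)$, equation \eqref{eq:dbar} gives $\Psi^\circ=\Phi_1+\Phi_2$, where
\begin{align*}
\Phi_1&=(1-\chi)\Psi^\circ+\KK\big[\chi'(\Psi-H_1)+\Div(\chi H)-\chi\alpha\bar\Psi\big],\\
\Phi_2&=\KK\big[\chi(e^Tf+\om\cdot H-\alpha\Psi^\circ)\big].
\end{align*}
Let $a_k=\norm{\Phi_1}_{L^2(Z_k)}$ and $b_k=\norm{\Phi_2}_{L^{2,\infty}(Z_k)}$. We pair $\om\in L^2$ with $\bar\Psi$, $H$ and $\Phi_1$, and $\om\in L^{2,1}$ with $\Phi_2$. This gives
\begin{equation}\label{est:ab}
a\le CS_1(\sg+\de x),\qquad b\le CS_1\big(\ff+\eta x^*(\sg+a)+\de b\big).
\end{equation}
Moreover $(u_s-\ii u_\theta)^\circ=(e\Psi^\circ)^\circ+e^\circ\bar\Psi$, so \eqref{est:trace} yields $x\le C(a+b+\de x^*)$.

The first inequality in \eqref{est:ab} shows that $\sg+a\le C$. Hence $v=a+b+x$ satisfies
$$v\le CS_1(\ff+\sg)+C\de S_1v.$$
We apply $S$, use $SS_1\le CS$ and absorb the last term to get $Sv\le Cz$. In particular $a+x^*\le Cz$. Inserting this into the second inequality of \eqref{est:ab} and absorbing in the same way gives $b\le Cy$.

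\emph{The mean part.} Let $m=\bar\psi_1-\bar H_1$. As $\bar\om_1=0$, the mean of the real part of \eqref{eq:dbar} reads
$$m'=\overline{e^Tf}+\overline{\om\cdot(H-\psi^\circ)}-\bar\om_2\bar\psi_2 .$$
Here $\bar\psi_2=\overline{(e^\circ)^Tu_\theta}$ has norm at most $C\de x_k^*$ in $L^2(I_k)$. Therefore
\begin{equation}\label{est:m}
\norm{m'}_{L^1(I_k)}\le C(\ff_k+\eta_kz_k^2+b_k)\le Cy_k,\qquad\sup_{I_k}\abs m\le C(\eta_k+\sg_k+y_k).
\end{equation}

\emph{The field $W$.} Set $\hat e=P(\hat u)\bar e$ and $W=\hat em$. Let
$$\kappa(s)=\norm{u^\circ(s,\cdot)}_{L^2(S^1)}+\norm{e^\circ(s,\cdot)}_{L^2(S^1)},$$
so that $\kappa\le Cx_k^*$ on $I_k$. Averaging the identities $\pi_N(u)=u$, $P(u)e=e$ and $e^Te=1$ and using Taylor's formula, we find
$$\abs{\bar u-\hat u}+\abs{\bar e-\hat e}+\abs{\hat e^T\hat e-1}\le C\kappa^2.$$
We have $\bar u'=\bar e\bar\psi_1+\overline{e^\circ\psi_1}$ and
\begin{equation}\label{eq:hatbar}
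\hat u'-\bar u'=\overline{(d\pi_N(\bar u)-d\pi_N(u))u_s}.
\end{equation}
Thus $\abs{\bar u'-W}+\abs{\hat u'-W}\le C\abs{\bar H_1}+C\kappa\norm{u_s}_{L^2(S^1)}$, which completes the proof of the first claim.

Next, $P\,dP\,P=0$, and the columns of $\hat e$ form an almost orthonormal basis of $T_{\hat u}N$. Hence
$$\abs{D_s\hat e}\le C\abs{\bar e^T\bar e'}+C\kappa^2(\abs{\hat u'}+\abs{\bar e'}).$$
The condition $\bar\om_1=0$ means that $\bar e^T\bar e'=-\overline{(e^\circ)^T\partial_se^\circ}$. Estimating these two factors in $L^4(Z_k)$ and $L^{4/3}(Z_k)$ gives $\norm{D_s\hat e}_{L^1(I_k)}\le C(x_k^*)^2$. The second claim now follows from \eqref{est:m}, because $x^*\le C\min(\eta,z)$ and $\sg\le z$.
\end{proof}

If the oscillation on circles is small, the weak $L^2$ bound improves to a strong one.

\begin{lemma}\label{lemma:thin}
Let $1<k<T$ and suppose that $\abs{u^\circ}\le\de$ on $Y=Z_{k-1}\cup Z_k\cup Z_{k+1}$. Then $\norm{\na u^\circ}^2_{L^2(Z_k)}\le C(z_k^2+\ff_k^*)$.
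\end{lemma}

\begin{proof}
Let $\varphi(s)$ be a cut-off function supported in $Y$ and equal to $1$ on $Z_k$. Testing \eqref{eq:split} with $V=\varphi^2P(u)u^\circ$ gives
$$\int\varphi^2\abs{\na u^\circ}^2+2\varphi\varphi'\,\partial_su^\circ\cdot u^\circ+\varphi^2\mathsf B(u)(\na u,\na u)\cdot u^\circ=\int G\cdot DV-f\cdot V,$$
where $\mathsf B$ is a smooth family of bilinear forms. As $u^\circ$ has mean zero, we may subtract $\mathsf B(\bar u)(\bar u',\bar u')$ in the third term. The difference is bounded by
$$C\big(\abs{\na u^\circ}^2+\abs{\bar u'}\abs{\na u^\circ}+\abs{\bar u'}^2\abs{u^\circ}\big).$$
Also $\abs{DV}\le C\varphi(\abs{\na u^\circ}+(1+\abs{\bar u'})\abs{u^\circ})$. By \eqref{est:trace} and Lemma \ref{lemma:key} we have $\norm{(1+\abs{\bar u'})u^\circ}_{L^2(Y)}\le Cz_k$. So $A=\norm{\varphi\na u^\circ}_{L^2}$ satisfies $A^2\le C(\de A^2+z_kA+z_k^2+\ff_k^*)$, and the claim follows.
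\end{proof}

We now sum these estimates. Let $W_0$ be the parallel field along $\hat u$ that agrees with $W$ at $T/2$.

\begin{lemma}\label{lemma:sum}
Let $R$ be any number in $[1,T]$, put $w=\min(1+d,R)$, and suppose that $\si:=\int w\abs f+R\norm G_{L^2}^2\le1$. Let $0\le\La\le T/2$ and $\si_\La=\si+e^{-\La/4}$. Then
\begin{equation}\label{est:pointwise}
\abs{W-W_0}\le C\si_\La/w\qquad\text{on }J(\La).
\end{equation}
For every interval $K\subset J(\La)$ with $\abs K\le R$,
\begin{equation}\label{est:window}
\sup_K\norm{u^\circ}_{L^2(S^1)}+\int_K\abs{\hat u'-W_0}+\int_{K\times S^1}\big(\abs{u_s-W_0}+\abs{u_\theta}\big)\le C\si_\La^{1/2}.
\end{equation}
If $\La\ge1$ is an integer and $\abs{u^\circ}\le\de$ on $J(\La-1)\times S^1$, then also
\begin{equation}\label{est:L2}
\int_{J(\La)\times S^1}\abs{u_s-W_0}^2+\abs{u_\theta}^2\le C\si_\La(1+TR^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
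Since $\ff\le1$, the Cauchy--Schwarz inequality gives $z^2\le CS(\ff+\sg^2)$. Hence $y+z^2\le CS_{1/3}(\ff+\sg^2)$. Using $w(k)\le(1+\abs{k-j})w(j)$ we obtain
\begin{equation}\label{est:sums}
\sum_{I_k\cap J(\La)\ne\emptyset}w(k)(y_k+z_k^2)\le C\si_\La.
\end{equation}
The exponential term in $\si_\La$ accounts for the indicator function in $\sg$. Similarly,
\begin{equation}\label{est:sumz}
\sum_{I_k\cap K\ne\emptyset}z_k\le C\big(\norm f_{L^1}+R^{1/2}\norm G_{L^2}+e^{-\La/2}\big)\le C\si_\La^{1/2}.
\end{equation}
By \eqref{est:sums} and Lemma \ref{lemma:key}, $\int_{J(\La)}w\abs{D_sW}\le C\si_\La$.

Now $\abs{W-W_0}(s)$ is at most the integral of $\abs{D_sW}$ between $s$ and $T/2$. As $w$ increases towards $T/2$, this proves \eqref{est:pointwise}. For given $q$, the set of $s\in K$ such that $q$ lies between $s$ and $T/2$ has measure at most $w(q)$, and it is empty unless $q\in J(\La)$. By Fubini's theorem, $\int_K\abs{W-W_0}\le C\si_\La$. Together with \eqref{est:sumz}, \eqref{est:trace} and Lemma \ref{lemma:key}, this gives \eqref{est:window}.

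Finally, \eqref{est:L2} follows from Lemmas \ref{lemma:key} and \ref{lemma:thin}, \eqref{est:sums} and \eqref{est:pointwise}, because $\int_0^Tw^{-2}\le2+TR^{-2}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:equiv}}\label{sect:proof}

From now on constants may also depend on the energy bound.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lemma:sum} to $u_i$ with $R=R_i$. By \eqref{ass:main} we have $\si\to0$. Write $W_i$ for the parallel field $W_0$ of that lemma and put $\la_i=\abs{W_i}$.

The interval $J_i$ is covered by at most $2+L_i$ intervals of length at most $R_i$. By \eqref{est:window}, the length of $\hat u_i|_{J_i}$ is therefore $\la_i\abs{J_i}+o(1+L_i)$. By \eqref{est:window} with $\La=0$, the two remaining pieces have total length $2\la_i\La_i+O(1)$. This proves both formulae for the length. It also shows that
$$R_i\asymp T_i/(1+\la_iT_i),$$
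so $\la_i\La_i\to0$. For fixed $\La$, estimate \eqref{est:window} now gives $\limsup_i\int_{J_i(\La)\setminus J_i}\abs{\hat u_i'}\le Ce^{-\La/8}$. This proves (1).

In (2) we have $\abs{K_i}\le CR_i$, so the left-hand side of \eqref{est:window} for $K=K_i$ tends to zero. Let $\gamma_i$ be the geodesic with $(\gamma_i,\gamma_i')=(\hat u_i,W_i)$ at one point of $K_i$. If $\la_i=0$ there is nothing more to prove. Otherwise we compare the equations
$$W_i'=dP(\hat u_i)(\hat u_i')W_i,\qquad\gamma_i''=dP(\gamma_i)(\gamma_i')\gamma_i'.$$
They show that $\Theta=\abs{\hat u_i-\gamma_i}+\la_i^{-1}\abs{W_i-\gamma_i'}$ satisfies $\abs{\Theta'}\le C\la_i\Theta+C\abs{\hat u_i'-W_i}$. By Gronwall's lemma,
\begin{equation}\label{est:Gronwall}
\sup_{K_i}\Theta\le Ce^{C\la_i\abs{K_i}}\int_{K_i}\abs{\hat u_i'-W_i}\to0.
\end{equation}
Hence also $\int_{K_i}\abs{W_i-\gamma_i'}\to0$, and (2) follows.

Under \eqref{ass:osc}, the claims on uniform convergence and oscillation follow from (1) and (2), since $\abs{u_i-\hat u_i}\le2\abs{u_i^\circ}$. Estimate \eqref{est:L2} applies for large $\La$ and $i$, and $T_iR_i^{-2}$ is bounded. So the energy on $(J_i(\La)\setminus J_i)\times S^1$ is at most $C\la_i^2\La_i+Ce^{-\La/4}+o(1)$. Taking $\La=\La_i$ in \eqref{est:L2} gives $E(u_i,J_i\times S^1)=\pi\la_i^2T_i+o(1)$.
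\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Write $J=J(\La)$. For the upper bound we use \eqref{eq:split} with $f=0$ and $\norm G_{L^2}=\eps$. Then
$$z_k\le\zeta_k+Ce^{-d(k)/2},\qquad\text{where }\sum_k\zeta_k^2\le C\eps^2.$$
Estimate \eqref{est:pointwise} with $R=1$ gives $\abs{W-W_0}\le C(\eps^2+e^{-d/4})$. Some $Z_k$ in the middle half of the neck has energy at most $C/T$, so Lemma \ref{lemma:key} shows that $\abs{W_0}\le C(T^{-1/2}+\eps)$. Lemmas \ref{lemma:key} and \ref{lemma:thin} then give
$$\eta_k\le C\big(T^{-1/2}+\eps+e^{-d(k)/4}\big)\qquad\text{for all }k.$$
Hence $\eta_kz_k^2\le C(T^{-1/2}+\eps)\zeta_k^2+Ce^{-d(k)/4}$. A second application of Lemma \ref{lemma:key} yields
$$\sup_J\abs{W-W_0}\le\int_J\abs{D_sW}\le C(T^{-1/2}+\eps)\eps^2+Ce^{-\La/4}.$$
The same two lemmas give $\int_{J\times S^1}\abs{u_s-W}^2+\abs{u_\theta}^2\le C(\eps^2+e^{-\La})$. These two estimates prove the upper bound in \eqref{est:equiv}.

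For the lower bound, let $W$ now denote the parallel field that attains $\DD=\DD(u,J)$. It is an orthogonal projection of $u_s$, so $\abs W^2\abs J\le C$. Let $V\in H_0^1(J\times S^1,u^*TN)$ with $\norm{DV}_{L^2}\le1$. Integrating by parts twice gives
$$\Big|\int\tau(u)\cdot V\Big|\le\DD+\Big|\int D_s(P(u)W)\cdot V\Big|.$$
At $\hat u$ the vector $W$ is tangent and $W'$ is normal. With $P\,dP\,P=0$ it follows that
$$\abs{D_s(P(u)W)}\le C\abs W\abs{u^\circ}(\abs{u_s}+\abs{\hat u'}).$$
Since $\abs{\na\abs V}\le\abs{DV}$, we have $\norm V_{L^4(Z_k)}\le C\abs J^{1/2}$. The last integral is thus at most
$$C\abs W\abs J^{1/2}\sum_{I_k\subset J}\norm{u^\circ}_{L^4(Z_k)}\norm{\na u}_{L^2(Z_k)}\le C\norm{\na u^\circ}_{L^2(J\times S^1)}\le C\DD.$$
This proves \eqref{est:equiv}.

The proof of the lower bound did not use the smallness of $\eps$ or of $u^\circ$, so (a) implies (b). Suppose that (b) holds. Enlarging $\La_i$, we may assume that $\La_i\to\infty$ are integers, so that $\abs{u_i^\circ}\le\de$ on $J_i(\La_i)\times S^1$ for large $i$. Apply \eqref{est:equiv} to this shorter neck with $\La=\lceil T_i^{1/4}\rceil=o(R_i)$. As $T_i^{1/2}\le CR_i$, we have $R_i^{1/2}T_i^{1/2}\eps^3\le C(R_i\eps^2)^{3/2}\to0$, and (a) follows.
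\end{proof}

\begin{rmk}\label{rmk:strong}
Suppose that $L_i$ is bounded, that \eqref{ass:osc} holds and that $\La_i\to\infty$, $\La_i=o(T_i)$. Then $R_i\DD(u_i,J_i)^2\to0$ if and only if every subsequence has a further subsequence such that, for some geodesic $\gamma:[0,1]\to N$,
$$\sup_{J_i\times S^1}\abs{u_i-\gamma(\cdot/T_i)}+T_i\int_{J_i\times S^1}\abs{\na(u_i-\gamma(\cdot/T_i))}^2\to0.$$
Indeed, $\norm{\hat u_i'-\bar u_i'}_{L^2(J_i)}\le C\norm{\na u_i^\circ}_{L^2(J_i\times S^1)}$ by \eqref{eq:hatbar} and \eqref{est:trace}. One implication then follows from \eqref{est:Gronwall}. The other holds because parallel transport depends continuously on the curve in $W^{1,1}$.
\end{rmk}

\section{Maps from hyperbolic collars and from tori}\label{sect:surfaces}

\begin{proof}[Proof of Theorem \ref{thm:collar}]
We drop the index $i$. By \eqref{eq:rho}, on a neck in $\Col(\ell)$ we have
\begin{equation}\label{est:neckrho}
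\rho\le C(1+d)^{-1},\qquad\ell(1+L)\le CR^{-1}.
\end{equation}
So \eqref{ass:H} implies \eqref{ass:main} with $f=0$. In the other cases we take $f=\tau(u)=\rho^2\tau_g(u)$. With $p'$ the exponent conjugate to $p$,
$$\int w\abs{\tau(u)}\,ds\,d\theta=\int w\abs{\tau_g(u)}\,dv_g\le\norm w_{L^{p'}(g)}\norm{\tau_g(u)}_{L^p(g)}.$$
By \eqref{est:neckrho}, $\norm w_{L^{p'}(g)}$ is at most $CR^{1/p}$ if $p<\infty$, and at most $C\log R$ if $p=\infty$. This proves \eqref{ass:main}.

\emph{Uniform convergence.} Collars have bounded area, so for this step the case $p=\infty$ reduces to $p=2$. For $1<p<\infty$ we have
\begin{equation}\label{est:tk}
t_k:=\norm{\tau(u)}_{L^p(Z_k)}\le C(1+d(k))^{-2/p'}\norm{\tau_g(u)}_{L^p(Z_k,g)}\le C.
\end{equation}
The small energy estimate \cite[Lemma 2.1]{WWZ} states that a map with sufficiently small energy on a disc satisfies $\norm{\na u}_{W^{1,p}}\le C(\norm{\na u}_{L^2}+\norm{\tau(u)}_{L^p})$, with the left-hand side taken over the disc of half the radius. So for $1<k<T$ the map $u$ is uniformly H\"older continuous on $Z_k$, and $\norm{\na u}_{L^r(Z_k)}\le C$ for some $r>2p$. Combined with the bound on $u^\circ$ in \eqref{est:window}, this gives \eqref{ass:osc}.

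\emph{The tension of the connecting curve.} As in \cite[Section 3]{R} we write
$$D_s\hat u'=P(\hat u)\big[d\pi_N(\bar u)\overline{\Delta u}+d^2\pi_N(\bar u)(\bar u',\bar u')\big].$$
The vector $\Delta u-\tau(u)$ is bounded by $C\abs{\na u}^2$ and is annihilated by $d\pi_N(u)$. The vector $d^2\pi_N(\hat u)(\hat u',\hat u')$ is normal at $\hat u$. With \eqref{eq:hatbar} this shows that
$$\abs{D_s\hat u'}\le C\int_{S^1}\abs{\tau(u)}+\abs{u^\circ}(\abs{\na u}^2+\abs{\bar u'}^2)\,d\theta.$$
H\"older's inequality, \eqref{est:trace} and Lemma \ref{lemma:key} give
$$\norm{D_s\hat u'}_{L^p(I_k)}\le C(t_k+x_k)\le C(St)_k+Ce^{-d(k)/2}.$$
Let $\eps=R^{1/p}\norm{\tau_g(u)}_{L^p}\to0$, $\beta=\max(\eps^{1/4},R^{-1/2})$ and $\La=\lceil\beta R\rceil$. By \eqref{est:tk},
$$\sum_{d(k)\ge\La/2}t_k\le C\eps R^{-1/p}\La^{-1/p'},\qquad\sum_{d(k)\ge\La/2}t_k^p\le C\eps^pR^{-1}\La^{2-2p}.$$
Hence the curve $c(t)=\hat u(Rt)$, $Rt\in J(\La)$, satisfies
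$$\norm{D_tc'}_{L^1}+\norm{D_tc'}_{L^p}\le C\beta^{-2}\eps+CR^2e^{-\La/4}\to0.$$
In particular $\osc\abs{c'}\to0$. If $\liminf\la T>0$, then the mean of $\abs{c'}$ lies between two positive constants by Theorem \ref{thm:main}. The tension of the arclength parametrisation is bounded by $\abs{c'}^{-2}\abs{D_tc'}$, so it tends to zero in $L^q$ for $1\le q\le p$.

\emph{Sharpness.} Measure $s$ from the left end of the collar. Let $T=\lfloor2X\rfloor$ and $r=T/(2A)$, so that $cT^{1/2}\le r\le T/2$. Let $h\ge0$ be a smooth function supported in $[r^{1/2},r]$ with $\int sh\,ds=2$. For a unit speed geodesic $\gamma:\R\to N$ put
$$u(s,\theta)=\gamma(\varphi(s)),\qquad\varphi'(s)=\frac1r-\int_s^\infty h.$$
Then $\abs{\tau(u)}=h$ and $\abs{\varphi'}\le r^{-1}+2/\max(s,r^{1/2})$. So $\na u\to0$ uniformly and the energy is bounded. Moreover $A\le L\le2A+2$, and
$$\varphi(r)-\varphi(0)=-1,\qquad\varphi(T)-\varphi(r)\ge1.$$
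Thus the curve follows $\gamma$ for at least unit length, turns round, and returns for at least unit length. Parametrised by arclength around the turning point, it does not subconverge to a geodesic.

Take first $h=r^{-2}h_0(s/r)$ with $h_0$ supported in $[\frac12,1]$. By \eqref{eq:rho}, $\tau_g(u)$ is bounded and supported on a set of area at most $C/r\le C\ell A$. So \eqref{ass:p} holds with $O$ in place of $o$, and by \eqref{est:Hardy} so does \eqref{ass:H}. For \eqref{ass:inf} choose instead $h\le Cs^{-2}/\log r$. This is compatible with $\int sh\,ds=2$ and gives $\abs{\tau_g(u)}\le C/\abs{\log\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Cut along a shortest closed geodesic, the torus becomes $[0,B]\times S^1$ with $B=2\pi\ell^{-2}$ and constant conformal factor $\rho=\ell/2\pi$. On each neck we have $w\le R\le B/(1+L)$, so either hypothesis implies \eqref{ass:main}. An $L^p$ bound on $\tau_g(u)$ bounds the numbers $t_k$, and \eqref{ass:osc} follows as above.

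For the last claim take $u=\gamma(A\cos(2\pi s/B))$ with $1\le A\le\ell^{-1}$. This map has bounded energy, $L\asymp A$ and $\abs{\tau_g(u)}\le CA\ell^2$. Its connecting curve turns round at $s=B/2$.
\end{proof}

\section{Teichm\"uller harmonic map flow from tori}\label{sect:flow}

We now prove Theorem \ref{thm:flow}, with notation independent of the previous sections. The flow moves the map by $\partial_tu=\tau_g(u)$ and the flat unit area metric $g$ along the negative gradient of the energy. If $u_s\cdot u_\theta=0$, a rectangular torus $\R/B\Z\times S^1$ stays rectangular, and
$$\frac d{dt}\log B=\kappa\int\abs{u_s}^2-\abs{u_\theta}^2\,ds\,d\theta$$
for a coupling constant $\kappa>0$, see \cite{DLL} or \cite[Section 1]{LLZ}. In our example two bubbles slide forever down a potential. They move just fast enough to keep the necks attached to them bent.

\subsection*{The target}
We use a warped product over a spiral, an idea taken from the winding examples of Topping \cite{Topping} and of Kohout, Rupflin and Topping \cite{KRT}. Let $\Sigma$ be a closed surface that contains the cylinder $[-1,1]\times S^1$ with metric $d\vartheta^2+(dx+x^2d\vartheta)^2$. The gradient $\na\vartheta=\partial_\vartheta-x^2\partial_x$ has unit length, so its integral curves are geodesics. Among them are the circle $\{x=0\}$ and the spiral $\Gamma(v)=(1/v,v)$, $v>1$.

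Choose a smooth function $\tilde f>0$ on $\Sigma$ which on this cylinder equals $1$ for $x\le0$ and
$$1+e^{-1/x}\big(1+\sin(1/x-\vartheta)\big)\qquad\text{for }x>0.$$
Along $\Gamma$ it equals $f(v):=1+e^{-v}$, and its normal derivative $\partial_x\tilde f$ vanishes. Let $N=\Sigma\times\R/4\Z\times S^2$ with metric $\frac c\kappa(g_\Sigma+dy^2+\tilde fg_{S^2})$, where $c\in(0,1)$ is a small constant fixed below. Then $\Gamma\times\R/4\Z\times S^2$ is totally geodesic.

\subsection*{The reduced flow}
Write $B=4T$ and use the time-independent coordinate $y=s/T\in\R/4\Z$. We consider maps
$$u=\big(\Gamma(v(y)),\ y,\ (e^{\ii\theta}\sin\phi(y),\cos\phi(y))\big).$$
Here $v$ is even about $y=0$ and $y=1$, the function $\phi-\frac\pi2$ is odd about $y=0$, and $\phi$ is odd about $y=1$. Introduce a new time $\si$ by $d\si=8\pi T^{-1}dt$, with $\si=0$ at $t=0$. On $0\le y\le1$ the flow becomes
\begin{align*}
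v_\si&=v_{yy}+\mu,&\mu&:=\tfrac12T^2e^{-v}(\phi_s^2+\sin^2\phi),\\
\phi_\si&=T^2\big(\zeta+(\log f(v))_s\phi_s\big),&\zeta&:=\phi_{ss}-\sin\phi\cos\phi,
\end{align*}
together with
$$a:=(\log T)_\si=c\Big(1+\int_0^1v_y^2\,dy+T\int_0^Tf(v)(\phi_s^2-\sin^2\phi)\,ds\Big).$$
The boundary conditions are $v_y=0$ at both ends, $\phi=\frac\pi2$ at $y=0$ and $\phi=0$ at $y=1$. Put $\beta_\pm=\phi_s\pm\sin\phi$ and
$$\BB:=\int_0^T\beta_+^2\,ds=\int_0^T(\phi_s^2+\sin^2\phi)\,ds-2=\int_0^T\beta_-^2\,ds-4.$$

We start with $T=T_0$ large, $v\equiv\log(T_0/c)$, and $\phi=2\arctan e^{-s}$ cut off on $[T_0-2,T_0-1]$. The maximum principle gives $v\ge\log(T_0/c)$ and $0\le\phi\le\frac\pi2$. By uniqueness, the flow keeps the above form.

The solution is smooth for all time. Indeed, on tori the metric does not degenerate in finite time, and a singularity of the map requires energy to concentrate at a point \cite{DLL,Struwe}. This cannot happen, because the energy is bounded and its density is independent of $\theta$.

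\subsection*{A priori bounds}
We claim that, for $c$ small and then $T_0$ large,
\begin{equation}\label{est:boot}
\int_0^1v_y^2\,dy<1\qquad\text{and}\qquad T^2\BB<10^{-2}
\end{equation}
for all times. This is true initially. Consider a time interval starting at $0$ on which the weak inequalities hold. The constants $C$ below are absolute.

Since $\int_0^T\abs{\phi_s^2-\sin^2\phi}\,ds\le\BB^{1/2}(\BB+4)^{1/2}$, we have $\frac c2\le a\le3c$. In particular $T\ge T_0$. Let
$$F=\int_0^1\mu\,dy,\qquad q=T\exp\Big(-\int_0^1v\,dy\Big).$$
As $\osc v\le1$, we have $q/3\le F\le3q$. Also $(\log q)_\si=a-F$ and $q(0)=c$. Hence $c/6\le q\le9c$, and so
\begin{equation}\label{est:F}
c/18\le F\le27c,\qquad e^{-v}\le C/T.
\end{equation}
At time $r$, the gradient of the Neumann heat semigroup on $[0,1]$ maps $L^1$ to $L^2$ with norm at most $Cr^{-3/4}e^{-r}$. Duhamel's formula therefore gives $\norm{v_y}_{L^2}\le Cc$. For small $c$ this is the first strict inequality in \eqref{est:boot}.

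For the second, let $\norm\cdot$ denote the norm of $L^2([0,T],ds)$. From $\phi_s\le-\frac2\pi\phi+\beta_+$ we get
\begin{equation}\label{est:phi}
0\le\phi\le\tfrac\pi2e^{-2s/\pi}+\BB^{1/2}.
\end{equation}
So $\cos\phi\ge0$ everywhere, and $\cos\phi\ge\frac12$ for $s\ge1$. We also have
$$\partial_s\beta_\pm\mp\beta_\pm\cos\phi=\zeta.$$
Integrate the equation for $\beta_-$ forwards from a point of $[1,2]$ where $\abs{\beta_-}\le3$. This gives $\abs{\beta_+}=\abs{\beta_-}\le C(\norm\zeta+e^{-T/2})$ at $s=T$. Integrating the equation for $\beta_+$ backwards from $s=T$ then gives
$$\BB^{1/2}+\sup\abs{\beta_+}\le C\big(\norm\zeta+e^{-T/2}\big).$$
In particular $\sup\abs{\phi_s}\le C(1+\norm\zeta)$. By \eqref{est:F} we have $\norm{(\log f(v))_s}\le CT^{-3/2}$. Therefore
\begin{align*}
\BB_\si&=-2\int_0^T\zeta\phi_\si\,ds-a\int_0^T(\phi_s^2-\sin^2\phi)\,ds\\
&\le-2T^2\norm\zeta^2+CT^{1/2}\norm\zeta(1+\norm\zeta)+CT^{-1}\\
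&\le-C^{-1}T^2\BB+CT^{-1}.
\end{align*}
If $T^2\BB=10^{-2}$, then $(T^2\BB)_\si\le C-C^{-1}T^2+CT$, which is negative for large $T_0$. This proves \eqref{est:boot}.

Since $dT/dt=8\pi a$, it follows that $T\asymp t$ for large $t$. So the systole tends to zero, and $\si\to\infty$ as $t\to\infty$.

\subsection*{The limit}
Let $\si_i\to\infty$. After passing to a subsequence we may assume the following:
\begin{itemize}
\item the mean of $v(\cdot,\si_i)$ converges modulo $2\pi$ to some $\vartheta_0$;
\item $v(\cdot,\si_i)$ minus its mean converges uniformly to some $V\in H^1$;
\item $r\mapsto F(\si_i-r)$, extended by zero, converges weakly-$*$ in $L^\infty(0,\infty)$ to some $F_\infty\ge c/18$.
\end{itemize}
Since $\BB\to0$, a harmonic sphere forms at each of $y=0$ and $y=2$. By \eqref{est:F} we have $v\to\infty$. Together with \eqref{est:phi}, this shows that on $0<y<2$ the maps converge locally uniformly to the curve
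$$y\mapsto\big((0,\vartheta_0+V(y)),\ y,\ (0,1)\big).$$
This is the graph of $\vartheta_0+V$ in a flat totally geodesic torus. The same holds on $2<y<4$ with the opposite pole of $S^2$. It remains to show that $V$ is not affine on any interval.

By \eqref{est:boot}--\eqref{est:phi}, we have $\int_{y_0}^1\mu\,dy\to0$ as $\si\to\infty$ for each $y_0>0$. Passing to the limit in Duhamel's formula gives
$$\int_0^1V(y)\cos(\pi jy)\,dy=\int_0^\infty e^{-\pi^2j^2r}F_\infty(r)\,dr>0\qquad\text{for all }j\ge1.$$
So $V$ is not constant, and
$$V(y)=\int_0^\infty F_\infty(r)\Big(\frac1{\sqrt{\pi r}}\sum_{j\in\Z}e^{-(y-2j)^2/4r}-1\Big)\,dr.$$
This integral converges uniformly on a complex neighbourhood of each $y\in(0,2)$, so $V$ is real analytic on $(0,2)$. If $V$ were affine on some interval, it would be affine on $(0,2)$. Being even about $y=1$, it would then be constant. This contradiction proves Theorem \ref{thm:flow}.\qed

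\end{document}
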